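# The tangent cone formula for closed 3-manifolds in all depths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the tangent cones to the characteristic varieties of a closed, orientable 3-manifold with its resonance varieties, in every depth and with no formality assumption. In depth one we give a criterion for equality that covers all such manifolds. If $b_1\ge4$ and the resonance varieties have the expected dimensions, equality in all depths is equivalent to a single condition on an Alexander polynomial, and the dimension hypothesis is optimal. For each cup product form we determine the possible tangent cones in depth $k$, completely if $b_1\le k^2$ and up to a set of codimension $k^2$ otherwise. We also prove a sharp lower bound for their dimension.

## 1. Introduction

### 1.1. Cohomology jump loci

Throughout, $M$ is a closed, connected, oriented 3-manifold, $n=b_1(M)$, and $\mu_M$ is the triple cup product form on $H^1(M,\mathbb Z)\cong\mathbb Z^n$. The characteristic and resonance varieties of depth $k$ are
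$$\mathcal V_k(M)=\{\rho\in H^1(M,\mathbb C^*) : \dim H_1(M,\mathbb C_\rho)\ge k\},$$
$$\mathcal R_k(M)=\{a\in H^1(M,\mathbb C) : \dim H^1(H^\bullet(M,\mathbb C),a\cup)\ge k\}.$$
We are concerned with their germs at the trivial character $\mathbf 1$ and at $0$. By duality, the other homological degrees add nothing, and for $k\ge n$ both germs are a point or empty. So we assume $n\ge2$ and $1\le k\le n-1$.

Write $\operatorname{TC}_{\mathbf 1}$ for the tangent cone at $\mathbf 1$, and let $\tau_{\mathbf 1}(V)=\{z:\exp(\mathbb Cz)\subseteq V\}$ be the exponential tangent cone. The latter depends only on the germ of $V$ at $\mathbf 1$, and is a finite union of rational linear subspaces [DPS]. By [DPS] and [Li],
$$\tau_{\mathbf 1}(\mathcal V_k(M))\subseteq \operatorname{TC}_{\mathbf 1}(\mathcal V_k(M))\subseteq \mathcal R_k(M),\tag{1.1}$$
with equalities when $M$ is formal.

For an alternating 3-form $\mu$, let $\delta_\mu(a)$ be the skew-symmetric matrix $(\mu(a,e_i,e_j))$, and set
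$$\mathcal R_k(\mu)=\{a\in\mathbb C^n:\operatorname{rank}\delta_\mu(a)\le n-1-k\}.$$
Then $\mathcal R_k(M)=\mathcal R_k(\mu_M)$. As in [S1], the form is *generic* if $\mathcal R_1(\mu)\ne\mathbb C^n$. This forces $n$ to be odd.

### 1.2. The formula in depth one

Let $\Delta_M$ be the Alexander polynomial. Suciu [S1, Theorem 1.1] proved that $\operatorname{TC}_{\mathbf 1}(\mathcal V_1(M))=\mathcal R_1(M)$ when $\mu_M$ is generic, and that for even $n$ this equality is equivalent to $\Delta_M=0$. See also the survey [S3, §15]. The recent tangent cone theorems of [S4, S5] apply in other settings, and their equalities assume formality.

The case of odd $n$ and non-generic $\mu_M$ was left open in [S1]. It needs no new ingredient, and we record the full statement.

**Theorem 1.1.** *The equality $\operatorname{TC}_{\mathbf 1}(\mathcal V_1(M))=\mathcal R_1(M)$ holds if and only if $\mu_M$ is generic or $\Delta_M=0$.*

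### 1.3. A Tangent Cone theorem in all depths

Call an integer $c$ *admissible* if $1\le c\le n-1$ and $c\equiv n-1 \pmod 2$. Skew-symmetry gives $\mathcal R_{c-1}=\mathcal R_c$ for such $c$ (see [S2]), and the expected codimension of this variety is $\binom c2$. We call $\mu$ *regular* if
$$\dim\mathcal R_c(\mu)\le\max\Big(0,\,n-\binom c2\Big)\quad\text{for all admissible }c.$$
For every $n$, a Zariski-general form is regular (§2.1). The loci of general forms are studied in [DFMR]. Non-zero forms with $n=4$ are regular, as are the forms of $\Sigma_2\times S^1$ and $T^3\# T^3$.

Let $\Delta^1_M$ be the next Alexander polynomial after $\Delta_M=\Delta^0_M$ (see §2.2). Our main result is the following.

**Theorem 1.2.** *Let $n\ge4$, and consider the condition*
$$\Delta_M=0\ \text{ if $n$ is even},\qquad \Delta^1_M(\mathbf 1)=0\ \text{ if $n$ is odd}.\tag{A}$$

1. *If $\mu_M$ is regular, then $\operatorname{TC}_{\mathbf 1}(\mathcal V_k(M))=\mathcal R_k(M)$ for all $k$ if and only if* (A) *holds.*
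2. *Every non-regular integral form is the form of a manifold that satisfies* (A) *and for which this equality fails in some depth.*

For example, if $b_1(M)=4$, $\mu_M\neq0$ and $\Delta_M=0$, then there is a curve of characters through $\mathbf 1$ on which $\dim H_1(M,\mathbb C_\rho)\ge3$.

### 1.4. The possible tangent cones

The remaining results put no condition on the form.

**Theorem 1.3.** *Let $\mu$ be an alternating 3-form on $\mathbb Z^n$.*

1. *There is an $M$ with $\mu_M=\mu$ and $\operatorname{TC}_{\mathbf 1}(\mathcal V_k(M))=\mathcal R_k(M)$ for all $k$. One can make both inclusions in* (1.1) *equalities for all $k$ if and only if every $\mathcal R_k(\mu)$ is a finite union of rational linear subspaces.*
2. *Fix $k$ and sets $0\in\Lambda\subseteq Z\subseteq\mathcal R_k(\mu)$, where $\Lambda$ is a finite union of rational linear subspaces and $Z\ne\mathbb C^n$ is a closed cone defined over $\mathbb Q$. There is an $M$ with $\mu_M=\mu$ such that*
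$$\tau_{\mathbf 1}(\mathcal V_k(M))=\Lambda,\qquad \operatorname{TC}_{\mathbf 1}(\mathcal V_k(M))=Z\cup Y,$$
*where $Y$ is empty or a cone of pure dimension $n-k^2>0$.*

Tangent cones are always defined over $\mathbb Q$, and $\operatorname{TC}_{\mathbf 1}=\mathbb C^n$ forces $\tau_{\mathbf 1}=\mathbb C^n$. So for $n\le k^2$ this is a complete list of the chains (1.1). For larger $n$, the term $Y$ cannot be omitted.

**Theorem 1.4.** *If $n\ge4$ and $n>k^2$, then every irreducible component of $\operatorname{TC}_{\mathbf 1}(\mathcal V_k(M))$ has dimension at least $n-k^2$. In particular, $\mathbf 1$ is not isolated in $\mathcal V_k(M)$.*

For $k=1$ this is Turaev's theorem that $\Delta_M(\mathbf 1)=0$ when $b_1(M)\ge4$; see [Tu], and also [Al].

**Corollary 1.5.** *Fix $\mu$ and $k$, and let $M$ range over the manifolds with $\mu_M=\mu$.*

1. *If $n\ge4$, the values of $\dim\operatorname{TC}_{\mathbf 1}(\mathcal V_k(M))$ are exactly the integers from $\max(0,n-k^2)$ to $\dim\mathcal R_k(\mu)$.*
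2. *The equality $\operatorname{TC}_{\mathbf 1}(\mathcal V_k(M))=\mathcal R_k(M)$ holds for all these $M$ if and only if either $\mathcal R_k(\mu)=\{0\}$, or $k=1$ and $\mu$ is generic.*

In §§2–3 we characterize the Alexander modules of closed 3-manifolds, localized at $\mathbf 1$. Theorems 1.2, 1.3 and 1.4 are then proved in §§4, 5 and 6.

## 2. Hermitian presentations of the Alexander module

### 2.1. Degeneracy loci

Fix a basis $e_1,\dots,e_n$ of $H^1(M,\mathbb Z)$. Put $H=H_1(M,\mathbb Z)/\mathrm{Tors}$, so that $\mathbb Z[H]=\mathbb Z[t_1^{\pm1},\dots,t_n^{\pm1}]$. Let $(\mathcal O,\mathfrak m)$ be the local ring obtained by inverting all $p$ with $p(\mathbf 1)\ne0$, and let $\mathbb F$ be its fraction field.

We use the coordinates $x_i=2(t_i-1)/(t_i+1)$, which agree with $t_i-1$ to first order. Then $\mathcal O=\mathbb Q[x]_{(x)}$, and the involution $\bar t_i=t_i^{-1}$ becomes $\bar x=-x$. We regard $x$ as a column vector, and write $P^*=\bar P^{\,T}$ for a matrix $P$.

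A *$\mu$-matrix* is an $n\times n$ matrix $\theta$ over $\mathcal O$ such that
$$\theta^*=\theta,\qquad \theta x=0,\qquad \theta\equiv\delta_\mu(x)\pmod{\mathfrak m^2}.$$
It also satisfies $x^T\theta=0$. Put
$$D_k(\theta)=\{x:\operatorname{rank}\theta(x)\le n-1-k\}.$$
This is a germ at $0$, or an algebraic subset of $\mathbb C^n$ if $\theta$ is polynomial.

Where $x_i\neq0$, deleting the $i$-th row and column of $\theta$ does not change its rank. Square matrices of corank at least $k$ form an irreducible variety of codimension $k^2$. Skew matrices of size $m$ and corank at least $c$, with $c\equiv m \pmod 2$, form an irreducible variety of codimension $\binom c2$. Hence, for components other than $\{0\}$,
$$\operatorname{codim}D_k(\theta)\le k^2,\qquad \operatorname{codim}\mathcal R_c(\mu)\le\binom c2\quad(c\text{ admissible}).\tag{2.1}$$

**Lemma 2.1.** *Let $U\subseteq\mathbb C^n\setminus\{0\}$ be Zariski open, and let $\theta_p$ be polynomial matrices depending affinely on $p\in\mathbb C^d$. Suppose that, for each $a\in U$, the values $\theta_p(a)$ are exactly the matrices annihilated by $a$ on both sides. Then $\dim (D_k(\theta_p)\cap U)\le n-k^2$ for general $p$, and so for some rational $p$.*

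*If the values are instead exactly the skew matrices annihilated by $a$, then $\dim (D_c(\theta_p)\cap U)\le n-\binom c2$ for general $p$ and all admissible $c$. A negative bound means that the set is empty.*

*Proof.* The fibers over $U$ of the incidence variety $\{(a,p):a\in D_k(\theta_p)\}$ have codimension $k^2$. So it has dimension at most $n+d-k^2$. Now project to $\mathbb C^d$. The skew case is the same. ∎

Applied to the family of all $\delta_\mu$, the lemma shows that a general form is regular.

### 2.2. The Alexander module

Let $M^H$ be the cover with group $H$. The Alexander module $A_M$ is the first homology of $M^H$ relative to a fiber. The polynomials $\Delta_M$ and $\Delta_M^1$ are the greatest common divisors of its first and second elementary ideals.

We say that an $n\times n$ matrix $\theta$ *presents* $M$ if $A_M\otimes\mathcal O\cong\operatorname{coker}\theta$. Then $\Delta_M$ and $\Delta^1_M$ are, up to units of $\mathcal O$, the greatest common divisors of the minors of $\theta$ of sizes $n-1$ and $n-2$. Since $\dim A_M\otimes\mathbb C_\rho=\dim H_1(M,\mathbb C_\rho)+1$ for $\rho\neq\mathbf 1$, the germ of $\mathcal V_k(M)$ at $\mathbf 1$ is $D_k(\theta)$.

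A finite free complex over $\mathcal O$ is the sum of a contractible complex and a minimal one, whose differentials vanish modulo $\mathfrak m$. The minimal summand is a homotopy invariant. Let $F_\bullet$ be that of $C_\bullet(M;\mathcal O)$. If a non-negatively graded finite free complex is homotopy equivalent to $F_\bullet$ and has rank one in degree $0$, its contractible summand vanishes in degree $0$. So the cokernel of $\partial_2$ is the same for all such complexes. Taking a cell structure with one vertex shows that it is $A_M\otimes\mathcal O$.

**Proposition 2.2.** *There are bases of $F_\bullet$ in which $\partial_1=x^T$ and $\partial_2$ is a $\mu_M$-matrix $\theta$. In particular, $\theta$ presents $M$. Moreover, the Poincaré dual of a cycle $w\in F_1$ is represented, up to a fixed sign, by the cocycle $w^*\colon F_2\to\mathcal O$.*

*Proof.* Use an ordered triangulation, and regard the dual complex $F^\bullet$ as a summand of $C^\bullet(M;\mathcal O)$. Then $F^\bullet/\mathfrak mF^\bullet=H^\bullet(M,\mathbb Q)$.

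If integral cocycles $\nu_i$ represent the $e_i$, the twisted coboundary is the ordinary one plus left cup product with $t_1^{\nu_1}\cdots t_n^{\nu_n}-1$. So the linear part of the differential of $F^\bullet$ is multiplication by $\sum x_ie_i$. (This linearization is well known; see [Li, PS].) A vector congruent to $x$ modulo $\mathfrak m^2$ equals $Gx$ with $G\equiv I \pmod{\mathfrak m}$. Therefore we can lift $1$ and the $e_i$ to bases $1\in F^0$ and $\varepsilon_i\in F^1$ with $d1=\sum x_i\varepsilon_i$.

Put $\langle u,v\rangle=(u\cup\bar v)[M]$, and define
$$b(z,v)=\tfrac12\big(\langle z,v\rangle+\overline{\langle v,z\rangle}\big),\qquad z\in F^2,\ v\in F^1.$$
Modulo $\mathfrak m$ this is the Poincaré pairing, so $b$ is perfect. Give $F^2$ the basis dual to $(\varepsilon_i)$. Then $\partial_2$ has matrix $\theta_{ij}=b(d\varepsilon_i,\varepsilon_j)$, which is congruent to $\mu_M(x,e_i,e_j)$ modulo $\mathfrak m^2$.

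The Leibniz rule gives $\langle v,du\rangle=\langle dv,u\rangle$ for 1-cochains, so $\theta^*=\theta$. From $d^2=0$ we get $x^T\theta=0$, and hence $\theta x=0$.

For a cocycle $z$, the cycle $v\mapsto\overline{b(z,v)}$ is the average of the left and right cap products of $\bar z$ with $[M]$, and these are homologous. So, in coordinates, $z\mapsto\bar z$ induces Poincaré duality. This bijection takes coboundaries onto boundaries, since $\theta^*=\theta$. It therefore takes cocycles onto cycles, and the last claim follows. ∎

### 2.3. Depth one

Let $\theta$ be a $\mu$-matrix presenting $M$. The relations $\theta x=0=x^T\theta$ give $\operatorname{adj}\theta=\Delta\,xx^T$ with $\Delta\in\mathbb F$. The $x_ix_j$ have no common factor, so $\Delta$ lies in $\mathcal O$ and equals $\Delta_M$ up to a unit. For $n\ge 3$ we likewise have $\operatorname{adj}\delta_\mu=\operatorname{Det}(\mu)\,xx^T$. Comparing lowest terms gives Turaev's formula [Tu, Ch. III]:
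$$\Delta\in\mathfrak m^{n-3},\qquad \Delta\equiv\operatorname{Det}(\mu)\pmod{\mathfrak m^{n-2}}.\tag{2.2}$$
For odd $n$, the principal Pfaffians of $\delta_\mu$ of size $n-1$ are $\pm x_i\operatorname{Pf}(\mu)$, where $\operatorname{Pf}(\mu)$ is a form of degree $(n-3)/2$ with square $\operatorname{Det}(\mu)$.

*Proof of Theorem 1.1.* We have $D_1(\theta)=V(\Delta)\cup\{0\}$. If $\mu$ is generic, then $\operatorname{Det}(\mu)\neq0$ is the initial form of $\Delta$. The tangent cone is then $V(\operatorname{Det}\mu)\cup\{0\}=\mathcal R_1$, as in [S1]. Otherwise $\mathcal R_1=\mathbb C^n$, and the tangent cone is $\mathbb C^n$ exactly when $\Delta=0$. ∎

### 2.4. Blowing up the origin

Consider the chart $x=s\cdot(u,1)$ of the blow-up, with $u\in\mathbb C^{n-1}$. The other charts are obtained by permuting coordinates. Let $\theta'$ be $\theta$ without its last row and column, and put
$$N(u,s)=s^{-1}\theta'(su,s).\tag{2.3}$$
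This matrix is regular along $s=0$, where it is the corresponding block of $\delta_\mu(u,1)$.

Let $\widetilde D_k$ be the locus where $N$ has corank at least $k$. It coincides with $D_k(\theta)$ for $s\ne0$, and with $\mathbb P\mathcal R_k(\mu)$ for $s=0$. The vector $(u,1)$ lies in the tangent cone of $D_k(\theta)$ if and only if $(u,0)$ lies in the closure of $\widetilde D_k\setminus\{s=0\}$.

## 3. Realization by surgery

**Theorem 3.1.** *For every integral form $\mu$, every $\mu$-matrix presents a manifold $M$ with $\mu_M=\mu$.*

We use Levine's method of changing equivariant linking numbers [Le]. It was applied to closed manifolds in [GL] and [Al], with null-homotopic surgery curves. Here the curves carry prescribed classes in $H_1(M^H,\mathbb Z)$.

### 3.1. A factorization

Let $K\colon\bigwedge^2\mathcal O^n\to\mathcal O^n$ and $K_3\colon \bigwedge^3\mathcal O^n\to\bigwedge^2\mathcal O^n$ be the Koszul differentials of the regular sequence $x$. The columns of $K$ are $\kappa_{ab}=x_ae_b-x_be_a$.

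**Lemma 3.2.** *The difference $\eta$ of two $\mu$-matrices can be written as $WPW^*$, where $x^TW=0$ and $P$ is Hermitian and invertible over $\mathcal O$.*

*Proof.* If $Kv$ or $K_3v$ has entries in $\mathfrak m^2$, then $v$ has entries in $\mathfrak m$. Since $x^T\eta=0$ and $\eta\equiv0 \pmod{\mathfrak m^2}$, we get $\eta=KY$ with $Y\equiv0\pmod{\mathfrak m}$.

From $KYx=0$ we get $Yx=K_3v$, where $v$ has entries in $\mathfrak m$. Write $v=Y'x$. Then $(Y-K_3Y')x=0$, so $Y-K_3Y'=P_0K^*$ for some $P_0$. Thus $\eta=KP_0K^*$, and we may replace $P_0$ by its Hermitian part. Take $W=(K\ \ 0)$ and $P=\begin{pmatrix}P_0&I\\ I&0\end{pmatrix}$. ∎

### 3.2. The effect of surgery

Let $M_0$ have the matrix $\theta_0$ of Proposition 2.2. Let $L\subset M_0$ be an oriented, framed link of $r$ components, with chosen closed lifts to $M_0^H$. Represent their classes by cycles in $F_1$, which form the columns of a matrix $W$. Then $x^TW=0$, so $W(0)=0$.

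Let $X$ be the exterior of $L$. The complex $C_\bullet(M_0,X;\mathcal O)$ is equivalent to $\mathcal O^r$ in degrees $2$ and $3$, with zero differential. The map to it from $F_\bullet$ is given in degree $2$ by cocycles dual to the lifts. By Proposition 2.2 we may take these to be the rows of $\pm W^*$.

Taking the mapping cone, we obtain a complex for $X$ with $F_0$ in degree $0$ and $F_1\oplus\mathcal O^r$ in degree $1$. The basis of $\mathcal O^r$ represents the meridians. The 1-boundaries are spanned by the columns of $\binom{\theta_0}{\epsilon W^*}$, for a fixed sign $\epsilon$. After adding boundaries, the framed longitudes are represented by the columns of $\binom WB$, for some $r\times r$ matrix $B$ over $\mathcal O$. Changing the framings adds arbitrary integers to the diagonal of $B$.

The surgered manifold $M$ inherits an epimorphism $\pi_1(M)\to H$. Its 1-boundaries are spanned by the columns of
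$$\begin{pmatrix}\theta_0&W\\ \epsilon W^*&B\end{pmatrix}.$$
Suppose $B(0)$ is invertible. Setting $x=0$ shows that $b_1(M)=n$, so $H$ is again the torsion-free quotient of $H_1(M,\mathbb Z)$. The classifying map $M_0\to T^n$ extends over the trace of the surgery, so $\mu_M=\mu_{M_0}$. Eliminating the meridians, we find that
$$\theta_0-\epsilon\,WB^{-1}W^*\quad\text{presents }M.\tag{3.1}$$

Now suppose $\operatorname{rank}\theta_0=n-1$, that is, $H_*(M_0;\mathbb F)=0$. Then $W=\theta_0U$ for a matrix $U$ over $\mathbb F$, and the meridians form a basis of $H_1(X;\mathbb F)$. In this basis, the longitudes are the columns of the equivariant linking matrix $\operatorname{Lk}(L)$. Hence
$$B=\operatorname{Lk}(L)+\epsilon\,U^*\theta_0U.\tag{3.2}$$
We use two standard properties of equivariant linking numbers.

- **(L1)** The matrix $\operatorname{Lk}(L)$ is Hermitian. Modulo $\mathbb Z[H]$, it is the matrix of the sesquilinear Blanchfield pairing [Bl] on the classes of the lifts in $H_1(M_0^H,\mathbb Z)$.
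- **(L2)** Any Hermitian matrix over $\mathbb Z[H]$ can be added to $\operatorname{Lk}(L)$ without changing those classes.

For (L2), push a finger from one component along a path representing $h\in H$, and clasp another component. This changes a transposed pair of entries by $\pm h$ and $\pm h^{-1}$. Clasping a component with itself changes a diagonal entry by $\pm(h+h^{-1})$, up to an integer, and integers are supplied by the framing.

### 3.3. Proof of Theorem 3.1

By Sullivan [Su], there is an $M_0$ with form $\mu$. Every class in $H_1(M_0^H,\mathbb Z)$ is represented by a lift of a knot. So every cycle of $F_1$ is represented in this way, after multiplication by a unit of $\mathcal O$.

We first arrange that $\operatorname{rank}\theta_0=n-1$. If the rank is smaller, choose a knot whose cycle $w$ is outside the $\mathbb F$-span of the columns of $\theta_0$. Frame it so that $B(0)\ne0$. As $w^*$ is outside the row span, the matrix (3.1) has rank one more than $\theta_0$. Replace $M_0$ by the new manifold and repeat.

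Let $\theta$ be the given $\mu$-matrix, and write $\theta-\theta_0=WPW^*$ as in Lemma 3.2. After rescaling $W$ and $P$ by units, the columns of $W$ represent integral classes $\gamma_i$. Choose a framed link representing them, with matrix $B_1$. Choose $p\in\mathbb Z[H]$ with $p(\mathbf 1)\ne0$ such that $p\bar pB_1$ and $p\bar pP^{-1}$ have entries in $\mathbb Z[H]$.

Now take a link representing the classes $p\gamma_i$, with cycle matrix $pW$. By (3.2) and (L1), its matrix $B$ is Hermitian and congruent to $p\bar pB_1$ modulo $\mathbb Z[H]$. So $B$ has entries in $\mathbb Z[H]$. By (L2) we can change the link so that $B=-\epsilon p\bar pP^{-1}$. The matrix (3.1) is then $\theta_0+WPW^*=\theta$. ∎

**Remark 3.3.** All the manifolds we construct may be taken hyperbolic. Every closed, oriented 3-manifold is homology cobordant to a hyperbolic one [My]. The relative chain complexes of the cobordism are acyclic modulo $\mathfrak m$, hence contractible over $\mathcal O$. So $\mu_M$ and $A_M\otimes\mathcal O$ are unchanged.

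## 4. A Tangent Cone theorem in all depths

We will show that condition (A) makes the matrix (2.3) locally equivalent to a skew-symmetric one. Its degeneracy loci then have codimension at most $\binom c2$, which is too small for them to lie in the exceptional divisor.

### 4.1. The Pfaffian of a regular form

**Lemma 4.1.** *If $n\ge5$ is odd and $\mu$ is regular, then $\operatorname{Pf}(\mu)$ is irreducible over $\mathbb C$.*

*Proof.* Regularity gives $\mathcal R_1=\mathcal R_2\ne\mathbb C^n$, so $\operatorname{Pf}(\mu)\ne0$. A reducible or non-reduced hypersurface in $\mathbb P^{n-1}$ is singular in dimension at least $n-3$. Since $\dim\mathbb P\mathcal R_4\le n-7$, it suffices to show that the singular points outside $\mathbb P\mathcal R_4$ form a set of dimension at most $n-4$.

Let $[a]$ be such a point, and write $E=\ker\delta_\mu(a)=\langle a,w_1,w_2\rangle$. The differential of $\operatorname{Pf}(\mu)$ at $a$ is a non-zero multiple of $\mu(\,\cdot\,,w_1,w_2)$. Thus $\mu(E,E,\,\cdot\,)=0$. Let $\mathcal E$ be the variety of all 3-dimensional subspaces that have this property and are not contained in $\mathcal R_4$.

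For $E\in\mathcal E$ and $w\in E$, the form $\delta_\mu(w)$ descends to $\mathbb C^n/E$. Its Pfaffian is a form of positive degree on $E$, with zero set $E\cap\mathcal R_4$. So $\mathbb PE\cap\mathbb P\mathcal R_4$ is a curve.

Conversely, fix $b\neq 0$ with $\dim\ker\delta_\mu(b)=c+1$, where $c\ge4$. Each $E\in\mathcal E$ containing $b$ lies in this kernel. It is also determined by any of its points $w\notin\mathcal R_4$, since $E=\ker\delta_\mu(w)$. So these subspaces form a family of dimension at most $(c+1)-3$. Counting pairs $([b],E)$ gives
$$\dim\mathcal E+1\le\max_{c\ge4}\Big(n-1-\binom c2+c-2\Big)=n-5.$$
The planes $\mathbb PE$ therefore cover a set of dimension at most $n-4$. ∎

**Lemma 4.2.** *Suppose $n\ge5$ is odd, $\mu_M$ is regular, and $\Delta^1_M(\mathbf 1)=0$. Then $\Delta_M$ is non-zero and equals $(\Delta^1_M)^2$ up to a unit of $\mathcal O$.*

*Proof.* By (1.1), the germ $D_3(\theta)$ has dimension at most $\dim\mathcal R_4\le n-2$. So at a height one prime of $\mathcal O$, the Smith form of $\theta$ is $\operatorname{diag}(1,\dots,1,d_1,d_2,0)$ with $d_1\mid d_2$. Hence $(\Delta^1_M)^2$ divides $\Delta_M$ in $\mathcal O$.

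By (2.2), the initial form of $\Delta_M$ is a non-zero scalar multiple of $\operatorname{Pf}(\mu_M)^2$. So the initial form of $\Delta^1_M$ is a non-constant divisor of $\operatorname{Pf}(\mu_M)$. By Lemma 4.1 it has degree $(n-3)/2$. Thus $\Delta_M/(\Delta_M^1)^2$ has order zero. ∎

### 4.2. Skew-symmetrization

Write $I_j(N)$ for the ideal of $j\times j$ minors, and give the unit ideal infinite height. Part (a) below comes from the Buchsbaum–Eisenbud structure theorem. Part (b) is a local version of the correspondence between rank two bundles and Pfaffian equations in [Be].

**Lemma 4.3.** *Let $S$ be a regular local $\mathbb C$-algebra, and let $N$ be an $m\times m$ matrix with entries in its maximal ideal, $m\ge2$. Assume one of the following.*

(a) *$\det N=0$ and $\operatorname{ht}I_{m-1}(N)\ge3$.*

(b) *$\det N$ is a unit times $f^2$ for some $f\ne0$, the ideal $I_{m-1}(N)$ is contained in $(f)$, and $\operatorname{ht}I_{m-2}(N)\ge5$.*

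*Then $G_1NG_2$ is skew-symmetric for some invertible matrices $G_1,G_2$.*

*Proof.* (a) The adjugate of $N$ has rank one. As $S$ is factorial, it equals $pq^T$ for vectors with $Np=0$ and $q^TN=0$. Since $I_{m-1}(N)=I_1(p)I_1(q)$, both factors have height at least $3$. Consider
$$0\to S\xrightarrow{\ p\ }S^m\xrightarrow{\ N\ }S^m\xrightarrow{\ q^T\ }S.$$
The maps have ranks $1,m-1,1$, and their ideals of minors of these sizes have grade at least $3$. So the complex is exact by the criterion of [BE1], and so is its dual.

If $I_1(p)$ or $I_1(q)$ were the unit ideal, one of these complexes would split. Then $N$ would have rank $m-1$ modulo the maximal ideal, which is false. So the complex is a minimal resolution of a Gorenstein quotient of codimension $3$. By [BE2, Theorem 2.1], such a quotient has a minimal resolution with alternating middle map. Minimal resolutions are unique up to isomorphism, which proves (a).

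(b) The matrix $N'=fN^{-1}$ has entries in $S$. So $Q=\operatorname{coker}N$ is a maximal Cohen–Macaulay module over $\bar S=S/(f)$.

Let $U\subseteq\operatorname{Spec}\bar S$ be the complement of $V(I_{m-2}(N))$, a closed set of codimension at least $4$. At a point of $U$, the matrix $N$ is equivalent to $I\oplus N_1$ with $N_1$ of size $2$. By hypothesis, $N_1$ is $f$ times an invertible matrix. Thus $Q|_U$ is locally free of rank $2$.

On a local complete intersection scheme, a line bundle defined outside a closed set of codimension at least $4$ extends over that set. This is Grothendieck's parafactoriality theorem [Gr, XI, 3.3 and 3.13]. As $\bar S$ is local, it follows that $\bigwedge^2Q|_U$ is trivial. So $Q|_U$ has a perfect alternating form. The modules $\bar S$, $Q$ and $Q^\vee=\operatorname{Hom}(Q,\bar S)$ have depth at least $2$ at the points outside $U$. The form therefore extends to $Q$ and induces an isomorphism $Q\cong Q^\vee$.

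Lift its Gram matrix on the $m$ generators to a skew matrix $\Omega$ over $S$. Then $\Omega N=fG$ for some $G$. The rows of $N'$ define elements of $Q^\vee$, so $N'=X\Omega+fY$ for some $X,Y$. Multiplying on the right by $N$ and dividing by $f$ gives $I=XG+YN$. Hence $G$ is invertible. Finally, $G^TN=-f^{-1}N^T\Omega N$ is skew. ∎

### 4.3. Proof of Theorem 1.2

(1) Suppose the equality holds in all depths. For even $n$, Theorem 1.1 gives $\Delta_M=0$. For odd $n$, the variety $\mathcal R_2=V(\operatorname{Pf}\mu_M)$ is a hypersurface. So $D_2(\theta)$ has dimension $n-1$ at $0$, and $\Delta^1_M(\mathbf 1)=0$.

Conversely, assume (A). Since $\mathcal R_{c-1}=\mathcal R_c$ and $\mathcal V_c\subseteq\mathcal V_{c-1}$, it suffices to prove $\mathcal R_c\subseteq\operatorname{TC}_{\mathbf 1}(\mathcal V_c)$ for admissible $c$. Theorem 1.1 covers $c=1$, so let $c\ge2$.

Take a non-zero point of $\mathcal R_c$, say $(u_0,1)$. Let $S$ be the local ring of the chart of §2.4 at $(u_0,0)$. Over $S$, the matrix $N$ is equivalent to $I\oplus N_0$, where $N_0$ has entries in the maximal ideal. The size $m$ of $N_0$ satisfies $m\ge c$ and $m\equiv c\pmod 2$. Whenever $\widetilde D_j$ contains $(u_0,0)$, its dimension there satisfies
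$$\dim\widetilde D_j\le\dim\mathbb P\mathcal R_j+1=\dim \mathcal R_j.\tag{4.1}$$

If $n$ is even, then $\det N_0=0$ by (A). Since $\mathcal R_2=\mathcal R_3$, regularity and (4.1) give $\operatorname{ht}I_{m-1}(N_0)\ge3$. So Lemma 4.3(a) applies.

If $n$ is odd, Lemma 4.2 and (2.2) let us write $\Delta^1_M=s^{(n-3)/2}f$ in $S$, with $s\nmid f$. Then $\det N=s^{3-n}\Delta$ is a unit times $f^2$. As $\Delta^1_M$ divides the $(n-2)$-minors of $\theta'=sN$, the element $f$ divides those of $N$. Thus $I_{m-1}(N_0)\subseteq(f)$. Since $\mathcal R_3=\mathcal R_4$, regularity and (4.1) give $\operatorname{ht}I_{m-2}(N_0)\ge6$. So Lemma 4.3(b) applies.

In both cases, $\widetilde D_c$ is locally the locus where a skew matrix of size $m$ has corank at least $c$. Its dimension at $(u_0,0)$ is therefore at least $n-\binom c2$. Its intersection with $\{s=0\}$ is $\mathbb P\mathcal R_c$, which has dimension at most $n-1-\binom c2$. So some component through $(u_0,0)$ is not contained in $\{s=0\}$. By §2.4, $(u_0,1)\in\operatorname{TC}_{\mathbf 1}(\mathcal V_c(M))$.

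(2) Let $\nu(x)$ be a 3-form whose coefficients are rational quadratic forms in $x$, and put $\theta=\delta_{\mu+\nu(x)}(x)$. This matrix is skew, odd in $x$, and annihilates $x$, so it is a $\mu$-matrix. By Lemma 2.1 we can choose $\nu$ with $\dim D_c(\theta)\le\max(0,n-\binom c2)$ for all admissible $c$. Realize $\theta$ by a manifold $M$, using Theorem 3.1. Since $\mu$ is not regular, the equality fails in some depth.

If $n$ is even, $\theta$ has even rank less than $n$, so $\Delta_M=0$. If $n$ is odd, then $D_2(\theta)=D_1(\theta)$, which has dimension at least $n-1$ at $0$ by (2.2). So $\Delta^1_M(\mathbf 1)=0$. ∎

## 5. Prescribing the tangent cones

### 5.1. Algebraic substitutes for the logarithm

An *odd chart* is a map $\phi\colon(\mathbb C^*)^n\to\mathbb C^n$, given by Laurent polynomials over $\mathbb Q$, such that $\bar\phi=-\phi$ and $\phi\equiv x\pmod{\mathfrak m^2}$.

**Lemma 5.1.** *For every polynomial $\mu$-matrix $\eta$ and every odd chart $\phi$, there is an $M$ with $\mu_M=\mu$ such that $\mathcal V_k(M)=\phi^{-1}(D_k(\eta))$ near $\mathbf 1$, for all $k$.*

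*Proof.* Write $\phi=Gx$ with $G\equiv I\pmod{\mathfrak m}$. Then $G^*\eta(\phi)G$ is a $\mu$-matrix. Apply Theorem 3.1. ∎

**Lemma 5.2.** *Let $\Lambda$ be a non-empty finite union of rational linear subspaces $E$. There is an odd chart with $\phi(\exp E)\subseteq E$ for each $E$. Given an algebraic set $D$ with $\Lambda\subseteq D\subsetneq\mathbb C^n$, we can also arrange that $\tau_{\mathbf 1}(\phi^{-1}D)=\Lambda$.*

*Proof.* Let $J_E\subset\mathcal O$ be the ideal of the subtorus $\exp E$. Let $\mathcal N$ be the module of all $\phi\in\mathcal O^n$ such that $h^T\phi\in J_E$ for every $E$ and every $h\in E^\perp\cap\mathbb Z^n$. It is the kernel of a map of finitely generated modules, so its completion is defined by the same conditions.

This completion contains $\log t$, because $h^T\log t=\log t^h$ is a multiple of $t^h-1$. Hence $\mathcal N$ contains some $\phi\equiv\log t\equiv x \pmod{\mathfrak m^2}$. As $\mathcal N$ is stable under the involution, we may replace $\phi$ by $(\phi-\bar\phi)/2$. Multiplying by a suitable $p\bar p/p(\mathbf 1)^2$ clears denominators. This gives an odd chart $\phi_0$ with the first property.

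For the second property, fix a basis of each lattice $E^\perp\cap\mathbb Z^n$. Consider the charts $\phi=\phi_0+\psi$, where the entries of $\psi$ are rational linear combinations of the polynomials
$$(t_i-t_i^{-1})\prod_E\big(2-t^{h_E}-t^{-h_E}\big),$$
with each $h_E$ in the fixed basis. All these charts have the first property, so $\Lambda\subseteq\tau_{\mathbf 1}(\phi^{-1}D)$. If $t\notin\exp\Lambda$ and $t^2\ne\mathbf 1$, one of the displayed polynomials is non-zero at $t$. So $\phi(t)\notin D$ for general $\psi$.

The equations of all the sets $\phi^{-1}D$ have exponents in one finite set $\Sigma\subset\mathbb Z^n$. For $z\in\mathbb C^n$, let $E_z$ be the subspace cut out by those linear forms $h-h'$, with $h,h'\in\Sigma$, that vanish at $z$. There are finitely many such subspaces. As in [DPS], linear independence of exponentials shows that $z\in\tau_{\mathbf 1}(\phi^{-1}D)$ implies $\exp E_z\subseteq\phi^{-1}D$.

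For each $E_z\not\subseteq\Lambda$, choose a point $t\in\exp E_z\setminus\exp\Lambda$ with $t^2\neq\mathbf 1$. A general $\psi$ makes $\phi$ send all these points outside $D$. Then $\tau_{\mathbf 1}(\phi^{-1}D)=\Lambda$. ∎

### 5.2. Proof of Theorem 1.3

(1) Apply Lemma 5.1 to $\eta=\delta_\mu$. An odd chart has identity differential, so $\operatorname{TC}_{\mathbf 1}(\mathcal V_k(M))=\mathcal R_k(\mu)$ for all $k$. If all components of all $\mathcal R_k(\mu)$ are rational subspaces, choose the chart by applying Lemma 5.2 to the collection of these components. Then $\mathcal R_k\subseteq\tau_{\mathbf 1}(\mathcal V_k)$ for all $k$. The converse holds because $\tau_{\mathbf 1}$ is always a finite union of rational subspaces.

(2) Let $f_1,\dots,f_q$ be homogeneous rational equations for $Z$. Consider the matrices $gC$, where $g$ is one of the $f_j$ or $x_if_j$, and $C$ is a constant rational matrix of size $\binom n2$. We require $C$ to be symmetric if $\deg g$ is even, and skew if $\deg g$ is odd. For $P$ in the span of these matrices,
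$$\eta=\delta_\mu+KPK^*$$
is a polynomial $\mu$-matrix. It agrees with $\delta_\mu$ on $Z$, so $Z\subseteq D_k(\eta)$.

At a point $a\notin Z$, some $g$ of each parity is non-zero. So $P(a)$ runs through all matrices as $P$ runs through the complex span. The image of $K(a)$ is $\{v:a^Tv=0\}$. Thus Lemma 2.1 applies on $\mathbb C^n\setminus Z$, and gives a rational $P$ with $\dim(D_k(\eta)\setminus Z)\le n-k^2$.

By (2.1), the components of $D=D_k(\eta)$ not contained in $Z$ have dimension exactly $n-k^2$. The tangent cone of an irreducible variety is pure of the same dimension. So the tangent cone of $D$ at $0$ is $Z\cup Y$, with $Y$ as stated. Since $D\ne\mathbb C^n$, Lemmas 5.2 and 5.1 give the required manifold. ∎

## 6. A lower bound for the dimension

### 6.1. Proof of Theorem 1.4

Let $\theta$ be a $\mu_M$-matrix presenting $M$. After multiplying it by a symmetric unit, we may assume it is polynomial. By (2.1), it suffices to show that $0$ is not isolated in $D_k(\theta)$.

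We will construct a polynomial matrix $\eta$ with $\eta(0)=0$ such that $0$ is not isolated in $D_k(\theta_\lambda)$ for all small $\lambda\in\mathbb C$, where $\theta_\lambda=(1-\lambda)\eta+\lambda\theta$. By semicontinuity of fiber dimension, the set of $\lambda$ with $\dim_0D_k(\theta_\lambda)\ge1$ is Zariski closed. It must then contain $\lambda=1$.

*Step 1: the matrix $\eta$.* Write $v\odot w=vw^T+wv^T$. We take $\eta$ to be $\delta_\nu$, for a 3-form $\nu$, plus a linear combination of matrices $\kappa_{ni}\odot\kappa_{ab}$. It is annihilated by $x$ on both sides. In the chart of §2.4 it gives
$$N=J+A(u)+s\,(S_0+S(u)).$$
Here $J$ can be any constant skew matrix, and $S_0$ any constant symmetric matrix. The term $A(u)$ can be the contraction with $u$ of any 3-form on $\mathbb C^{n-1}$. The term $S(u)$ can be any linear combination of the matrices $e_i\odot(u_ae_b-u_be_a)$.

Let $c\in\{k,k+1\}$ be admissible, and put $l=2k-c$. Then $\binom c2+\binom{l+1}2=k^2$. Choose $J$ to vanish in the first $c$ rows and columns and to be invertible on the remaining block. Put $S_0=0$ if $c=k$, and $S_0=e_k\odot e_{k+1}$ if $c=k+1$.

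We claim that $A$ and $S$ can be chosen so that
$$\Phi\colon\mathbb C^{n-1}\to\textstyle\bigwedge^2\mathbb C^c\oplus\operatorname{Sym}^2\mathbb C^l,\qquad u\mapsto\big(A(u)|_c,\ S(u)|_l\big)$$
is onto, where $|_j$ denotes the upper left $j\times j$ block.

For $a>c$ and $i,j\le c$, consider the 3-forms $e_a\wedge e_i\wedge e_j$ and the matrices $e_i\odot(u_ae_j-u_je_a)$. They let us prescribe $\Phi(e_a)$ freely, without changing $\Phi$ on the other basis vectors. This proves the claim for $k=1$, since $n\ge4$ gives $n-1>c$.

For $k\ge2$ we have $n-1\ge k^2$, so it suffices to make $\Phi$ injective on $\mathbb C^c$. If $l\ge2$, take
$$S(u)=e_1\odot(u_1e_2-u_2e_1)+\sum_{j=3}^l e_j\odot(u_je_1-u_1e_j).$$
Its first row determines $u_1,\dots,u_l$. If $c=k+1$, also take for $A$ the contraction of $e_{k-1}\wedge e_k\wedge e_{k+1}$, which determines $u_{k-1},u_k,u_{k+1}$. In every case $u_1,\dots,u_c$ are determined, and the claim follows.

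*Step 2: stability.* Form the matrix (2.3) for $\theta_\lambda$. Near $(u,s,\lambda)=0$, its lower right block of size $n-1-c$ is invertible. The $c\times c$ Schur complement has the same corank as $N$, and is skew at $s=0$. So it equals $\alpha+s\beta$, with $\alpha$ skew and $\beta$ symmetric, both holomorphic in $(u,s,\lambda)$. At $\lambda=0$ the off-diagonal blocks of $N$ are linear in $u$. Hence, at $\lambda=0$,
$$\alpha=A(u)|_c+O(|u|^2),\qquad\beta=(S_0+S(u))|_c+O(|u|^2).$$

If $c=k$, consider the equations $\alpha=\beta=0$. They hold at $(u,s,\lambda)=0$, and their derivative in $u$ there is the surjection $\Phi$.

If $c=k+1$, introduce $p,q\in\mathbb C^{k+1}$ and consider the equations
$$\alpha=s\,(pq^T-qp^T),\qquad\beta=p\odot q.$$
They hold at $(u,s,\lambda)=0$, $p=e_k$, $q=e_{k+1}$. At this point, variations of $p$ and $q$ span the symmetric matrices with zero upper left $l\times l$ block. Since $\Phi$ is onto, the derivative in $(u,p,q)$ is onto. At any solution, $\alpha+s\beta=2s\,pq^T$ has corank at least $k$.

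In both cases, the implicit function theorem gives a holomorphic solution $u(s,\lambda)$ for all small $s$ and $\lambda$. For $s\ne0$, the points $s\cdot(u(s,\lambda),1)$ are non-zero points of $D_k(\theta_\lambda)$, and they tend to $0$ with $s$. ∎

### 6.2. Proof of Corollary 1.5

(1) The bounds follow from (1.1) and Theorem 1.4. The top value is attained by Theorem 1.3(1). For each smaller value, apply Theorem 1.3(2) with $\Lambda=\{0\}$, taking for $Z$ a general rational linear section of $\mathcal R_k(\mu)$ of that dimension.

(2) Sufficiency follows from (1.1) and Theorem 1.1. For necessity, Theorem 1.3(2) with $Z=\{0\}$ gives a tangent cone of dimension at most $\max(0,n-k^2)$. If $k=1$ and $\mu$ is not generic, then $\dim\mathcal R_1=n$ is larger. If $k\ge2$ and $\mathcal R_k\ne\{0\}$, then (2.1) gives $\dim\mathcal R_k\ge\max(1,n-\binom{k+1}2)$. This is again larger, since $\binom{k+1}2<k^2$. ∎

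### 6.3. Discussion

The hypothesis $n\ge4$ in Theorem 1.4 is needed: $\mathbf 1$ is isolated in $\mathcal V_1$ for both $T^3$ and the Heisenberg nilmanifold.

For $n>k^2$ we have not determined exactly which cones occur. The dimension bound is not the only constraint.

**Example 6.1.** Let $n=18$ and $k=3$, and let $\mathcal M$ be the variety of $18\times18$ matrices of rank at most $14$. The germ $D_3(\theta)$ is cut out by the $324$ equations $y=\theta(x)$ in the normal variety $\mathbb C^{18}\times\mathcal M$, which has dimension $326$.

In a complete local domain of dimension $d$, at most $d-2$ equations leave the punctured spectrum connected [Gr, XIII, 2.1]. So the projectivized tangent cone of $\mathcal V_3(M)$ is connected. Thus a union of two complementary rational 9-planes never occurs, although it lies in $\mathcal R_3(0)=\mathbb C^{18}$ and has pure dimension $n-k^2$.

**Problem 6.2.** For $n>k^2$, characterize the cones in $\mathcal R_k(\mu)$ that equal $\operatorname{TC}_{\mathbf 1}(\mathcal V_k(M))$ for some $M$ with $\mu_M=\mu$.
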